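\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\epsilon{\varepsilon}
\def\tilde{\widetilde}
\numberwithin{equation}{section}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}

\begin{document}
\title[Spreading speed in space-time periodic media]{Spreading speed for a monostable equation with free boundaries in space-time periodic media: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free boundary, space-time periodic media, spreading speed, bounded width}

\begin{abstract}
Ding, Du and Liang proved, by developing Weinberger's recursion method, that the spreading solutions of a monostable equation with two Stefan free boundaries have asymptotic speeds when the medium is periodic in both space and time. We give a short direct proof under the same hypotheses. A first moment identity shows that the solution cannot stay small at a point which a front has passed. It follows that the solution is close to the positive periodic state except within a bounded distance of the fronts. The position of a front is then superadditive up to a constant, and so it has an asymptotic speed. We also recover the limit of the speeds as the Stefan coefficient tends to infinity.
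\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

The purpose of this paper is to give a short proof of the theorem of Ding, Du and Liang \cite{ddl2} on the spreading speeds of the free boundary problem
\begin{equation}\label{eqf}
\left\{\begin{array}{ll}
u_t=du_{xx}+f(t,x,u),& g(t)<x<h(t),\; t>0,\vspace{3pt}\\
u(t,g(t))=u(t,h(t))=0,&t>0,\vspace{3pt}\\
g'(t)=-\mu u_x(t,g(t)),\quad h'(t)=-\mu u_x(t,h(t)),&t>0,\vspace{3pt}\\
g(0)=g_0,\; h(0)=h_0,\; u(0,x)=u_0(x),& g_0\leq x\leq h_0.
\end{array}\right.
\end{equation}
Here $d$ and $\mu$ are positive constants, the unknown is the triple $(u,g,h)$, and $u_0$ is taken from
\[
\mathcal H(g_0,h_0):=\big\{\phi\in C([g_0,h_0]):\ \phi(g_0)=\phi(h_0)=0,\ \phi>0\hbox{ in }(g_0,h_0)\big\}.
\]
The functions $u_0$ and $u(t,\cdot)$ are always extended to $\R$ by zero.

We keep the hypotheses of \cite{ddl2}. Thus $f:\R^2\times[0,\infty)\to\R$ is continuous, is $C^{\alpha/2,\alpha}$ in $(t,x)$ locally uniformly in $u$ for some $\alpha\in(0,1)$, and is $C^1$ in $u$ uniformly in $(t,x)$. Moreover, there are positive constants $M$, $\omega$ and $L$ such that, for all $(t,x)\in\R^2$,
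\begin{gather}
f(t,x,0)=0,\qquad f(t,x,u)\leq 0\ \hbox{ for } u\geq M,\label{zero}\\
f(t+\omega,x,u)=f(t,x+L,u)=f(t,x,u)\ \hbox{ for } u\geq0.\label{period}
\end{gather}

Du and Lin \cite{dlin} introduced \eqref{eqf}, with $f=u(a-bu)$, as a model for an invading population of density $u$ which occupies the interval $[g(t),h(t)]$. They showed that the population either vanishes or spreads, and that in the second case its fronts move asymptotically with the speed of a semi-wave, that is, of a traveling wave on a half line which satisfies the Stefan condition. Semi-waves were later used to find the speed in time-periodic media \cite{dgp} and in space-periodic media \cite{dl}. For recent sharp results with a general monostable $f(t,u)$, see \cite{dma}.

When $f$ depends on both $t$ and $x$, the speeds were obtained in \cite{ddl2} without semi-waves. That proof first treats two auxiliary problems with a single free boundary, by the recursion method of Weinberger \cite{w1,w2} and its extensions \cite{fyz,lz}. It then returns to \eqref{eqf} through truncated period maps and compactly supported lower solutions. We know of no other proof in this generality. The monostability condition used there is the following.

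\smallskip
\noindent{\bf Assumption (H):}
\begin{itemize}
\item[(i)] {\it The equation $p_t=dp_{xx}+f(t,x,p)$ has exactly one positive solution $p\in C^{1,2}(\R^2)$ which is $\omega$-periodic in $t$ and $L$-periodic in $x$.}
\item[(ii)] {\it If $v_0\in C(\R)\cap L^\infty(\R)$ and $\inf_\R v_0>0$, then the solution $v(t,x;v_0)$ of
\begin{equation}\label{cauchy}
v_t=dv_{xx}+f(t,x,v)\ \hbox{ for } t>0,\ x\in\R,\qquad v(0,\cdot)=v_0,
\end{equation}
satisfies $\sup_{x\in\R}|v(t,x;v_0)-p(t,x)|\to0$ as $t\to\infty$.}
\end{itemize}
\smallskip

This covers logistic nonlinearities with positive periodic coefficients, and also degenerate ones such as $a(t,x)u^k(1-u)$ with $a>0$ and $k>1$; see \cite{ddl2}. For brevity, we call a solution of \eqref{eqf} a {\it spreading solution} if $u_0\leq p(0,\cdot)$ and, as $t\to\infty$,
\begin{equation}\label{spreading}
h(t)\to\infty,\quad g(t)\to-\infty,\quad u(t,x)-p(t,x)\to0\ \hbox{ locally uniformly in } x.
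\end{equation}
The result to be proved is \cite[Theorem 1.1]{ddl2}.

\begin{theo}\label{speed}
Assume \eqref{zero}, \eqref{period} and {\rm (H)}. There are constants $c^*_{+,\mu}>0$ and $c^*_{-,\mu}>0$ such that every spreading solution $(u,g,h)$ of \eqref{eqf} satisfies
\begin{equation}\label{speedgh}
\lim_{t\to\infty}\frac{h(t)}{t}=c^*_{+,\mu},\qquad \lim_{t\to\infty}\frac{g(t)}{t}=-c^*_{-,\mu},
\end{equation}
and, whenever $-c^*_{-,\mu}<-c_2<c_1<c^*_{+,\mu}$,
\begin{equation}\label{speedu}
\lim_{t\to\infty}\ \sup_{-c_2t\leq x\leq c_1t}|u(t,x)-p(t,x)|=0.
\end{equation}
\end{theo}

We deduce it from the next theorem, which is not contained in \cite{ddl2}. It sharpens \eqref{speedu} by showing that the transition from $p$ to $0$ takes place in zones of bounded width.

\begin{theo}\label{width}
Assume \eqref{zero}, \eqref{period} and {\rm (H)}, and let $(u,g,h)$ be a spreading solution. For every $\epsilon>0$ there is $R>0$ such that
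\[
0\leq p(t,x)-u(t,x)\leq\epsilon\quad\hbox{whenever } t\geq0 \hbox{ and } g(t)+R\leq x\leq h(t)-R.
\]
\end{theo}

The second result of \cite{ddl2} concerns large $\mu$, and it too has a short proof. If a spreading solution exists for some value of $\mu$, then there is one with $u_0<p(0,\cdot)$ (see Section~\ref{basic}). For such a $u_0$, the rightward and leftward spreading speeds of the Cauchy problem \eqref{cauchy} are
\begin{equation}\label{cbar}
\bar c^*_\pm:=\sup\Big\{c>0:\ \lim_{t\to\infty}\ \sup_{0\leq\pm x\leq ct}|v(t,x;u_0)-p(t,x)|=0\Big\}.
\end{equation}
The general theory of these speeds is in \cite{fyz}, but we need only \eqref{cbar}.

\begin{theo}\label{limitmu}
Assume \eqref{zero}, \eqref{period} and {\rm (H)}, and suppose that $u_0<p(0,\cdot)$ gives a spreading solution for $\mu=\mu_0$. Then it does so for all $\mu\geq\mu_0$, the speeds $c^*_{\pm,\mu}$ are nondecreasing in $\mu\geq\mu_0$, and $c^*_{\pm,\mu}\to\bar c^*_\pm$ as $\mu\to\infty$.
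\end{theo}

Our strategy is to work with the given solution alone. A spreading solution eventually lies above the neighboring lattice translates of its own initial function. Hence, for some $T$, each front advances by at least $L$ in every time interval of length $T$. The Stefan condition makes such an advance impossible unless a definite amount of $u$ is present at the point from which the front started. This bounds the time averages of $u$ from below on the whole of $[g(t),h(t)]$, and (H) turns that bound into Theorem~\ref{width}. A translate of $u_0$ can then be placed under $u$ at a bounded distance from the front, which makes $h$ superadditive up to a constant. No recursion, auxiliary free boundary problem or truncation is needed, and no result of \cite{ddl2} is used.

The individual tools have earlier sources. The identity in Lemma~\ref{moment} is the classical integral form of the Stefan condition (see Cannon and Hill \cite{ch}), with a reaction term added. Combining bounded width with subadditivity is a known method for ignition equations in random media; see Nolen and Ryzhik \cite{nr}, Zlato\v s \cite{z}, and Lin and Zlato\v s \cite{linz}. Passing to an entire solution and identifying it by a Liouville property is also standard; see, for example, \cite{bhn}. Iterated comparison with translates, as in Lemma~\ref{shift}, underlies \cite{w1,w2}, and lower bounds for the speed of the same form occur in Ni's recent work \cite{ni} on a nonlocal KPP free boundary model in space-periodic media. What we add is the observation that the moment identity and the comparison with translates together give bounded width under (H) alone, with no assumption on $f_u$ at $0$ or at $p$.

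\smallskip
\noindent{\bf Outline of the paper:} Section~\ref{sec2} lists the standard facts that we quote and proves two elementary lemmas. Theorems~\ref{width}, \ref{speed} and \ref{limitmu} are proved in Sections~\ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

\section{Preliminaries}\label{sec2}

From here on \eqref{zero}, \eqref{period} and (H) are in force, and $\N=\{1,2,\dots\}$. We put $P:=\max p$ and fix a Lipschitz constant $K>0$ for $f(t,x,\cdot)$ on $[0,P]$, independent of $(t,x)$. In particular,
\begin{equation}\label{K}
|f(t,x,u)|\leq Ku\quad\hbox{for } (t,x)\in\R^2,\ 0\leq u\leq P.
\end{equation}
The reflection $x\mapsto-x$ preserves all the hypotheses and exchanges $h$ with $-g$. Statements about the two fronts will therefore be proved for $h$ only.

\subsection{Well-posedness and comparison}\label{basic}
Besides the maximum principle and interior parabolic estimates \cite{lieb}, we quote two facts.

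\begin{itemize}
\item[(F1)] (\cite[Theorem 1.1]{ddl1}, with the strong maximum principle and Hopf's lemma.) For each $u_0\in\mathcal H(g_0,h_0)$, problem \eqref{eqf} has a unique global classical solution. It is continuous for $t\geq0$. For $t>0$, the function $u$ is $C^{1,2}$ up to the free boundaries and positive between them, $g$ and $h$ are $C^1$, and $g'<0<h'$.
\item[(F2)] (Comparison principle; \cite[Lemma 5.7]{dlin}, \cite[Proposition 2.10]{ddl1}.) Let $(u,g,h)$ and $(\tilde u,\tilde g,\tilde h)$ solve \eqref{eqf} with coefficients $\mu\leq\tilde\mu$ and initial functions $u_0\leq\tilde u_0$ in $\R$. Then $u\leq\tilde u$, $g\geq\tilde g$ and $h\leq\tilde h$ for all $t\geq0$.
\end{itemize}

If $u_0\leq p(0,\cdot)$, the maximum principle gives $u\leq v(\cdot,\cdot\,;u_0)\leq p$. Since $u=0<p$ on the free boundaries, its strong form gives $u<p$ for $t>0$. Thus a spreading solution, restarted at time $\omega$, is a spreading solution with
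\begin{equation}\label{strict}
u_0<p(0,\cdot)\quad\hbox{in }\R.
\end{equation}
This time shift does not affect \eqref{speedgh}. Nor does it affect Theorem~\ref{width}, whose conclusion is empty for $t\leq\omega$ once $R>h(\omega)-g(\omega)$. So we may assume \eqref{strict} when proving these two statements.

\begin{lem}\label{shift}
Let $(u,g,h)$ and $(\tilde u,\tilde g,\tilde h)$ solve \eqref{eqf} with the same $\mu$. Suppose that $\tau\in\omega\N$, $y\in L\Z$ and $\tilde u(\tau,\cdot+y)\geq u_0$ in $[g_0,h_0]$. Then, for $t\geq0$ and $x\in\R$,
\[
\tilde u(t+\tau,x+y)\geq u(t,x),\qquad \tilde h(t+\tau)\geq h(t)+y.
\]
If the two solutions coincide, then also $\liminf_{t\to\infty}h(t)/t\geq y/\tau$.
\end{lem}

\begin{proof}
By \eqref{period}, $\tilde u(\cdot+\tau,\cdot+y)$ is again a solution, so the two inequalities follow from (F2). If $\tilde h=h$, iteration gives $h(t)\geq h(k\tau)\geq h_0+ky$ for $k\tau\leq t<(k+1)\tau$, which yields the last assertion.
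\end{proof}

\subsection{A Liouville property}
The next lemma is the only place where (H)(ii) is used.

\begin{lem}\label{liouville}
Let $w\in C^{1,2}(\R^2)$ satisfy $w_t=dw_{xx}+f(t,x,w)$ and $0\leq w\leq p$ in $\R^2$. If there are $T,\delta>0$ such that $\int_t^{t+T}w(s,x)\,ds\geq\delta$ for all $(t,x)\in\R^2$, then $w\equiv p$.
\end{lem}

\begin{proof}
The heat kernel $\Gamma_r(x)=(4\pi dr)^{-1/2}e^{-x^2/(4dr)}$ satisfies $\Gamma_1\leq\sqrt r\,\Gamma_r$ for $r\geq1$. Let $t-T\leq s\leq t$ and $r:=t-s+1\in[1,T+1]$. By \eqref{K} and comparison with the heat equation from time $s-1$,
\[
w(s,\cdot)\leq e^{K}\,\Gamma_1*w(s-1,\cdot)\leq e^K\sqrt r\;\Gamma_r*w(s-1,\cdot)\leq C\,w(t,\cdot),
\]
where $C:=e^{K(T+2)}\sqrt{T+1}$. Integrating over $s\in[t-T,t]$, we find $w\geq\sigma:=\delta/(CT)$ in $\R^2$. Comparison from time $-n\omega$ now gives $w(t,x)\geq v(t+n\omega,x;\sigma)$ for $t\geq-n\omega$. By (H)(ii), the right side tends to $p(t,x)$ as $n\to\infty$.
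\end{proof}

\section{Bounded width of the transition zones}\label{sec3}

In this section $(u,g,h)$ is a spreading solution satisfying \eqref{strict}. For each $y\in\{0,L,-L\}$, \eqref{spreading} shows that $u(n\omega,\cdot+y)\to p(0,\cdot)>u_0$ uniformly in $[g_0,h_0]$. Hence there is $T\in\omega\N$ with $u(T,\cdot+y)\geq u_0$ for these three values of $y$. By Lemma~\ref{shift} and its reflection,
\begin{equation}\label{T}
u(t+T,x)\geq u(t,x),\qquad h(t+T)\geq h(t)+L,\qquad g(t+T)\leq g(t)-L
\end{equation}
for all $t\geq0$ and $x\in\R$. We fix this $T$ and define
\[
I(t,x):=\int_t^{t+T}u(s,x)\,ds.
\]
The first inequality in \eqref{T} shows that $I$ is nondecreasing in $t$.

\begin{lem}\label{moment}
For all $t\geq0$,
\begin{equation}\label{key}
\big(h(t+T)-h(t)\big)^2\leq 2\mu e^{KT}\,I(t,h(t)),
\end{equation}
and the same holds with $g$ in place of $h$.
\end{lem}

\begin{proof}
Put $a:=h(t)$ and, for $s\geq t$,
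\[
E(s):=\int_a^{h(s)}(x-a)\,u(s,x)\,dx+\frac{d}{2\mu}\big(h(s)-a\big)^2.
\]
Integration by parts and the two conditions at $x=h(s)$ give
\[
\int_a^{h(s)}(x-a)\,u_{xx}(s,x)\,dx=u(s,a)-\frac1\mu\big(h(s)-a\big)h'(s).
\]
Therefore the terms containing $h'$ cancel in $E'$, and by \eqref{K},
\[
E'(s)=d\,u(s,a)+\int_a^{h(s)}(x-a)f(s,x,u)\,dx\leq d\,u(s,a)+KE(s)\quad\hbox{for } s>t.
\]
As $E(t)=0$, Gronwall's inequality yields $E(t+T)\leq de^{KT}I(t,a)$. Dropping the integral in $E(t+T)$, we obtain \eqref{key}.
\end{proof}

Inequality \eqref{key} bounds both the advance of the fronts from above and $I$ from below.

\begin{lem}\label{bounds}
There are $\Lambda,\delta>0$ such that, for all $t\geq0$,
\begin{gather}
h(t+T)-h(t)\leq\Lambda,\qquad g(t)-g(t+T)\leq\Lambda,\label{upper}\\
I(t,x)\geq\delta\quad\hbox{for } g(t)\leq x\leq h(t).\label{lower}
\end{gather}
\end{lem}

\begin{proof}
Since $I\leq PT$, \eqref{upper} follows from \eqref{key}. If $h_0\leq x\leq h(t)$, then $x=h(t')$ for some $t'\in[0,t]$, and \eqref{T} and \eqref{key} give
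\[
I(t,x)\geq I(t',h(t'))\geq \frac{L^2}{2\mu e^{KT}}.
\]
The case $g(t)\leq x\leq g_0$ is symmetric. On $[g_0,h_0]$ we have $I(t,\cdot)\geq I(0,\cdot)$, and $I(0,\cdot)$ is continuous and positive there by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
We already know that $u\leq p$. If the theorem fails, there are $\epsilon>0$ and points $(t_n,x_n)$ such that
\[
g(t_n)+n\leq x_n\leq h(t_n)-n,\qquad u(t_n,x_n)\leq p(t_n,x_n)-\epsilon.
\]
Then $h(t_n)-g(t_n)\geq2n$, so $t_n\to\infty$. Choose $(\tau_n,y_n)\in\omega\Z\times L\Z$ with $(t_n-\tau_n,x_n-y_n)\in[0,\omega]\times[0,L]$, and set
\[
w_n(t,x):=u(t+\tau_n,x+y_n).
\]

For each $k\in\N$, \eqref{upper} and the monotonicity of the fronts show that
\[
g(t)\leq x_n-n+k\Lambda,\qquad h(t)\geq x_n+n-k\Lambda\qquad\hbox{if } t\geq t_n-kT\geq 0.
\]
Hence any given compact subset of $\R^2$, translated by $(\tau_n,y_n)$, lies in the region $\{t>0,\ g(t)<x<h(t)\}$ for all large $n$. On that compact set, $w_n$ solves $w_t=dw_{xx}+f(t,x,w)$ and satisfies $0\leq w_n\leq p$, and \eqref{lower} gives $\int_t^{t+T}w_n(s,x)\,ds\geq\delta$.

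By interior parabolic estimates, a subsequence of $w_n$ converges in $C^{1,2}_{loc}(\R^2)$ to a function $w$ which satisfies the hypotheses of Lemma~\ref{liouville}. Thus $w\equiv p$. But $w_n\leq p-\epsilon$ at the point $(t_n-\tau_n,x_n-y_n)$, which stays in a compact set. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{speed}}\label{sec4}

If there is no spreading solution, there is nothing to prove. Otherwise we proceed in three steps. In the first two, all solutions are assumed to satisfy \eqref{strict}, as Section~\ref{basic} allows.

\smallskip
\noindent{\bf Step 1.} {\it For each spreading solution, $h(t)/t$ has a finite positive limit.}

Let $R$ be given by Theorem~\ref{width} for $\epsilon:=\min_{[g_0,h_0]}\big(p(0,\cdot)-u_0\big)>0$. For $\tau\in\omega\N$, choose $y\in L\Z$ with
\[
h(\tau)-R-L<h_0+y\leq h(\tau)-R.
\]
If $\tau$ is large, then also $g_0+y\geq g(\tau)+R$, and therefore
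\[
u(\tau,x+y)\geq p(0,x)-\epsilon\geq u_0(x)\quad\hbox{for } x\in[g_0,h_0].
\]
Put $C_0:=R+L+h_0$, so that $y>h(\tau)-C_0$. Lemma~\ref{shift} gives $h(t+\tau)\geq h(t)+h(\tau)-C_0$ for $t\geq0$, and
\[
\liminf_{t\to\infty}\frac{h(t)}{t}\geq\frac{h(\tau)-C_0}{\tau}\quad\hbox{for all large }\tau\in\omega\N.
\]
Since $h$ is increasing, the upper limit of the right side as $\tau\to\infty$ in $\omega\N$ equals $\limsup_{t\to\infty}h(t)/t$. Hence $\lim_{t\to\infty}h(t)/t$ exists. By \eqref{T} and \eqref{upper}, it lies in $[L/T,\Lambda/T]$.

\smallskip
\noindent{\bf Step 2.} {\it The limit does not depend on the solution.}

Let $(\tilde u,\tilde g,\tilde h)$ be another spreading solution. By \eqref{spreading} and \eqref{strict}, $\tilde u(\tau,\cdot)\geq u_0$ for some $\tau\in\omega\N$. Lemma~\ref{shift} gives $\tilde h(t+\tau)\geq h(t)$, so $\lim\tilde h(t)/t\geq\lim h(t)/t$. Exchanging the two solutions gives equality. We denote the common limit by $c^*_{+,\mu}$. Reflection provides $c^*_{-,\mu}$, and \eqref{speedgh} is proved.

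\smallskip
\noindent{\bf Step 3.} {\it Proof of \eqref{speedu}.}

Let $-c^*_{-,\mu}<-c_2<c_1<c^*_{+,\mu}$ and $\epsilon>0$, and take $R$ from Theorem~\ref{width}. By \eqref{speedgh}, for all large $t$,
\[
[-c_2t,c_1t]\subset[g(t)+R,\,h(t)-R],
\]
and so $|u-p|\leq\epsilon$ on this interval. This completes the proof of Theorem~\ref{speed}.\qed

\section{Proof of Theorem~\ref{limitmu}}\label{sec5}

Let $(u_\mu,g_\mu,h_\mu)$ be the solution of \eqref{eqf} with initial function $u_0$, and write $v:=v(\cdot,\cdot\,;u_0)$. By (F2), $u_\mu$, $h_\mu$ and $-g_\mu$ are nondecreasing in $\mu$, and we know that $u_\mu\leq v\leq p$. Hence $u_\mu$ is a spreading solution for $\mu\geq\mu_0$, the speeds are nondecreasing in $\mu$, and \eqref{speedu} gives $c^*_{\pm,\mu}\leq\bar c^*_\pm$. It remains to bound the limit of $c^*_{+,\mu}$ from below.

\smallskip
\noindent{\bf Step 1.} {\it As $\mu\to\infty$, $u_\mu\to v$ locally uniformly in $(0,\infty)\times\R$.}

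Convergence of this kind is due to Du and Guo \cite{dg}; we include the argument. Put $e_\mu:=u_\mu+\frac d\mu\mathbf 1_{\{u_\mu>0\}}$. For $\psi\in C_c^\infty(\R^2)$, differentiate $\int_{g_\mu}^{h_\mu}e_\mu\psi\,dx$ in $t$ and integrate by parts. The boundary terms cancel by the Stefan conditions, and we obtain
\[
\int_0^\infty\!\!\int_\R\big(e_\mu\psi_t+d\,u_\mu\psi_{xx}+f(t,x,u_\mu)\psi\big)\,dx\,dt+\int_\R e_\mu(0,x)\psi(0,x)\,dx=0.
\]
As $|e_\mu-u_\mu|\leq d/\mu$, the monotone limit $u_\infty:=\lim_{\mu\to\infty}u_\mu$ is a bounded weak solution of \eqref{cauchy} with initial function $u_0$. Such a solution is unique, by Duhamel's formula and Gronwall's inequality, so $u_\infty=v$ almost everywhere.

If $h_\mu(t_1)\leq H$ for some $t_1>0$ and all $\mu$, then $u_\infty=0$ in $(0,t_1)\times(H,\infty)$, which is impossible because $v>0$ there. Thus $h_\mu(t)\to\infty$, and likewise $g_\mu(t)\to-\infty$, for every $t>0$. Interior estimates now show that the convergence is locally uniform in $(0,\infty)\times\R$.

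\smallskip
\noindent{\bf Step 2.} {\it If $0<c<\bar c^*_+$, then $c^*_{+,\mu}\geq c$ for all large $\mu$.}

Fix $c'\in(c,\bar c^*_+)$. For $\tau\in\omega\N$, choose $y\in L\Z\cap[c\tau,c\tau+L]$. If $\tau$ is large, then $[g_0+y,h_0+y]\subset[0,c'\tau]$, and by \eqref{cbar} and \eqref{strict},
\[
v(\tau,\cdot+y)>u_0\quad\hbox{in }[g_0,h_0].
\]
Fix such a $\tau$. By Step 1, the same inequality holds for $u_\mu$ when $\mu$ is large, and Lemma~\ref{shift} gives $c^*_{+,\mu}\geq y/\tau\geq c$.

Hence $c^*_{+,\mu}\to\bar c^*_+$, and by reflection $c^*_{-,\mu}\to\bar c^*_-$.\qed

\end{document}
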